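\documentclass[11pt]{amsart}
\usepackage[top=25mm,bottom=25mm,left=25mm,right=25mm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ex}{\mathbf{E}}

\begin{document}

\title[A short proof of the fractional spectral gap bound]
{A short proof of the spectral gap lower bound for the fractional
Schr\"odinger operator in the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(1,2)$ and let $V$ be a symmetric single-well potential in
$(a,b)$. Kaleta proved that the first two eigenvalues of
$(-\Delta)^{\alpha/2}+V$ with Dirichlet exterior conditions satisfy
$\lambda_2-\lambda_1\ge C_\alpha(b-a)^{-\alpha}$, where $C_\alpha$ does not
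depend on $V$. We give a short proof of this theorem. It adds a Dirichlet
condition at the midpoint and uses one test function, built from the ground
state and the free resolvent kernel. No variational formula for the gap, no
Poincar\'e or Garsia--Rodemich--Rumsey inequality and no information on the
second eigenfunction is needed. The constant is larger than the original one,
and $V$ need not be differentiable.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The aim of this note is to give a simple proof of K.~Kaleta's theorem \cite{K}
that the spectral gap of a fractional Schr\"odinger operator with a symmetric
single-well potential in an interval is bounded from below independently of the
potential.

We begin with the setting. Throughout, $\alpha\in(1,2)$ and
$-\infty<a<b<\infty$. We call $V:(a,b)\to\R$ a \emph{symmetric single-well
potential} if
\begin{itemize}
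\item[(i)] $V\in L^1((a,b))$;
\item[(ii)] $V(a+b-x)=V(x)$ for $x\in(a,b)$;
\item[(iii)] $V$ is nondecreasing in $[(a+b)/2,b)$.
\end{itemize}
Such a function is bounded from below by its value at the midpoint. In
\cite{K} the potential is also required to be differentiable, and (i) is stated
as a Kato class condition. Kato class functions are locally integrable, so all
potentials considered there satisfy (i)--(iii).

Let $(X_t)_{t\ge0}$ be the symmetric $\alpha$-stable process in $\R$ with
characteristic exponent $|\xi|^\alpha$, and let $\tau$ be its first exit time
from $(a,b)$. The Feynman--Kac semigroup
\[
T_tf(x)=\ex^x\left[\exp\left(-\int_0^tV(X_s)\,ds\right)f(X_t);\ \tau>t\right],
\qquad f\in L^2((a,b)),
\]
is generated by $-(-\Delta)^{\alpha/2}-V$ with zero exterior conditions. It has
an orthonormal basis of eigenfunctions, $T_t\varphi_n=e^{-\lambda_nt}\varphi_n$,
where $\lambda_1<\lambda_2\le\lambda_3\le\dots$ and $\varphi_1\ge0$. The
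\emph{spectral gap} is the number $\lambda_2-\lambda_1$.

For the classical operator $-d^2/dx^2+V$, the sharp bound
$\lambda_2-\lambda_1\ge3\pi^2(b-a)^{-2}$ is due to M.~Ashbaugh and R.~Benguria
\cite{AB} for symmetric single-well potentials and to R.~Lavine \cite{L} for
convex ones. B.~Andrews and J.~Clutterbuck \cite{AC} extended the latter result
to convex domains in all dimensions. For stable processes with $V\equiv0$, gap
estimates based on weighted Poincar\'e inequalities can be found in
\cite{BK,DK}. Recently R.~Chen \cite{Ch} obtained a uniform fractional bound
for convex potentials by a compactness argument. The result we are concerned
with is \cite[Theorem 4]{K} (numbering and constants refer to the arXiv
version of April 2011):
\begin{equation}\label{eq:kaleta}
\lambda_2-\lambda_1\ge\frac{\cA_{-\alpha}}{4}
\left(\frac19\right)^{\frac{\alpha+1}{\alpha-1}}\frac{1}{(b-a)^\alpha},
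\qquad\text{where}\quad
\cA_{-\alpha}=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}.
\end{equation}

The proof in \cite{K} has five ingredients. These are a variational formula
for the gap, the unimodality of $\varphi_1$, the differentiability of the
eigenfunctions, a pointwise inequality for the fractional energy, and a case
analysis according to the parity of $\varphi_2$ and the distribution of its
mass. The pointwise inequality is proved by a recursive construction; as the
journal version records, it also follows from the Garsia--Rodemich--Rumsey
lemma \cite{GRR}.

We now state our results. Of the five ingredients we keep only the second,
which is \cite[Theorem~1]{K}. We reprove it with one reflection, in place of
the induction on multiple Gaussian integrals used there.

\begin{theorem}\label{th:uni}
Let $V$ be a symmetric single-well potential in $(a,b)$. Then $\varphi_1$ is
symmetric about $(a+b)/2$ and nonincreasing in $[(a+b)/2,b)$.
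\end{theorem}

The other four are replaced by the following inequality, whose right-hand side
involves only the resolvent kernel of the free process,
\begin{equation}\label{eq:G}
G_\kappa(x)=\frac1\pi\int_0^\infty\frac{\cos(x\xi)}{\kappa+\xi^\alpha}\,d\xi,
\qquad x\in\R,\ \kappa>0.
\end{equation}

\begin{theorem}\label{th:key}
Let $V$ be a symmetric single-well potential in $(a,b)$ and let
$\ell=(b-a)/2$. Then for every $\kappa>0$
\begin{equation}\label{eq:key}
\lambda_2-\lambda_1\ge
\frac{\kappa\,G_\kappa(\ell)}{G_\kappa(0)-G_\kappa(\ell)}.
\end{equation}
\end{theorem}

Choosing $\kappa$ so that $G_\kappa(\ell)\ge G_\kappa(0)/2$, we obtain the main
theorem.

\begin{theorem}\label{th:main}
Let $\alpha\in(1,2)$ and let $V$ be a symmetric single-well potential in
$(a,b)$. Then
\begin{equation}\label{eq:main}
\lambda_2-\lambda_1\ge\frac{C_\alpha}{(b-a)^\alpha},
\qquad\text{where}\quad
C_\alpha=2^\alpha\left(\frac15\right)^{\frac{\alpha}{\alpha-1}}.
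\end{equation}
\end{theorem}

Since $\cA_{-\alpha}<1$, the bound \eqref{eq:main} implies \eqref{eq:kaleta}
for every $\alpha\in(1,2)$. Unlike the constant in \eqref{eq:kaleta}, $C_\alpha$
stays away from zero as $\alpha\to2$. A remark at the end of the paper shows
that the same proof gives a constant of order $\alpha-1$ as $\alpha\to1$.

The idea behind Theorem \ref{th:key} is as follows. Put the midpoint at $0$.
Then $\lambda_2$ is at least the lowest eigenvalue of the problem with an extra
Dirichlet condition at $0$. The function $F=G_\kappa(0)-G_\kappa$ vanishes at
$0$, and $(-\Delta)^{\alpha/2}F=\kappa G_\kappa$ elsewhere. As $F$ increases
with $|x|$ and $\varphi_1$ decreases, the cross term in the product rule for
$(-\Delta)^{\alpha/2}(F\varphi_1)$ is nonnegative. So $F\varphi_1$ is a
supersolution of the new problem at a level strictly above $\lambda_1$.

The general tools are classical. The reflection in the proof of Theorem
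\ref{th:uni} is polarization, and the inequality used for it is the two-point
rearrangement inequality \cite{BT,Bae}. Bounding a first eigenvalue by means of
a positive supersolution goes back to J.~Barta \cite{Ba}. For diffusions,
related gap estimates through monotone test functions and through hitting times
appear in \cite{CW} and \cite{CGZ}. The contribution of this note is the choice
of $F\varphi_1$ and the resulting inequality \eqref{eq:key}, which we have not
seen in the literature.

Section 2 recalls the quadratic form of the semigroup and the basic properties
of $G_\kappa$. Theorems \ref{th:uni}, \ref{th:key} and \ref{th:main} are proved
in Sections 3, 4 and 5, respectively. No result of \cite{K} is used.

\section{Preliminaries}

After a translation, the interval is $I=(-\ell,\ell)$. Functions are
real-valued, those defined in $I$ are extended by zero, and integrals without
limits are taken over $\R$. We write $\delta u=u(x)-u(y)$ and
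$\hat u(\xi)=\int e^{-ix\xi}u(x)\,dx$.

The Sobolev space $H=H^{\alpha/2}(\R)$ consists of all $u\in L^2(\R)$ with
$\cE(u,u)<\infty$, where
\begin{equation}\label{eq:E}
\cE(u,v)=\frac{\cA_{-\alpha}}{2}\iint
\frac{\delta u\,\delta v}{|x-y|^{1+\alpha}}\,dx\,dy
=\frac1{2\pi}\int|\xi|^\alpha\,\hat u(\xi)\overline{\hat v(\xi)}\,d\xi .
\end{equation}
Since $\alpha>1$, the function $(1+|\xi|^\alpha)^{-1}$ is integrable. By the
Schwarz inequality, every $u\in H$ has $\hat u\in L^1(\R)$, is continuous, and
satisfies $\|u\|_\infty\le C\|u\|_H$. The first expression in \eqref{eq:E} then
shows that $H$ is closed under products. Put
\[
\cD=\{u\in H: u=0\text{ outside }I\},\qquad
\cQ(u,v)=\cE(u,v)+\int Vuv\,dx .
\]
We use two standard facts. The form $\cQ$ with domain $\cD$ is the closed
quadratic form of $(T_t)_{t\ge0}$; see
\cite[Example 1.4.1, Theorems 4.4.2 and 6.1.1]{FOT}, applied to $V-\inf V$. The
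embedding of $\cD$ into $L^2(I)$ is compact \cite[Theorem 7.1]{DPV}. Thus
$\varphi_n\in\cD$,
\begin{equation}\label{eq:eig}
\cQ(\varphi_n,v)=\lambda_n\int\varphi_nv\,dx,\qquad v\in\cD,
\end{equation}
and the eigenfunctions for $\lambda_1$ are exactly the minimizers of
$\cQ(u,u)/\|u\|_2^2$ in $\cD\setminus\{0\}$.

The next lemma is the usual Perron--Frobenius property, in the form we need.

\begin{lemma}\label{lm:PF}
The ground state $\varphi_1$ is the only nonnegative $u\in\cD$ with
$\|u\|_2=1$ and $\cQ(u,u)\le\lambda_1$. If $v\in\cD$ is nonnegative and
$v\not\equiv0$, then $\int\varphi_1v\,dx>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:E} we have $\cQ(|u|,|u|)\le\cQ(u,u)$, strictly if $u$ changes
sign. So no eigenfunction for $\lambda_1$ changes sign. In particular none has
integral zero, and the eigenspace is one-dimensional. If $\varphi_1v\equiv0$,
then \eqref{eq:eig} and \eqref{eq:E} give the contradiction
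\[
0=\cQ(\varphi_1,v)
=-\cA_{-\alpha}\iint\frac{\varphi_1(x)v(y)}{|x-y|^{1+\alpha}}\,dx\,dy<0.
\qedhere
\]
\end{proof}

Finally, we record two properties of the kernel \eqref{eq:G}. Its Fourier
transform is $(\kappa+|\xi|^\alpha)^{-1}$. Hence $G_\kappa\in H$, and by
\eqref{eq:E}, Plancherel's theorem and Fourier inversion,
\begin{equation}\label{eq:res}
\cE(G_\kappa,v)+\kappa\int G_\kappa v\,dx=v(0),\qquad v\in H.
\end{equation}
Also $G_\kappa=\int_0^\infty e^{-\kappa t}p_t\,dt$, where $p_t$ is the density
of $X_t-X_0$. By subordination, $p_t$ is a mixture of centred Gaussian
densities (see, e.g., \cite{BBKRSV}). Therefore $G_\kappa$ is a positive,
decreasing function of $|x|$.

\section{Unimodality of the ground state}

\begin{proof}[Proof of Theorem \ref{th:uni}]
Write $\varphi=\varphi_1$. Lemma \ref{lm:PF}, applied to $\varphi(-x)$, shows
that $\varphi$ is even. Fix $h>0$, put $\bar x=2h-x$, and define $w$ on $\R$ by
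\[
w(x)=\max\{\varphi(x),\varphi(\bar x)\},\qquad
w(\bar x)=\min\{\varphi(x),\varphi(\bar x)\},\qquad x\le h.
\]
Thus the values at $x<h$ and at $\bar x$ are exchanged when
$\varphi(x)<\varphi(\bar x)$. In that case $\bar x\in I$, and since
$|x|<|\bar x|$, also $x\in I$ and $V(x)\le V(\bar x)$. It follows that $w$
vanishes outside $I$, $\|w\|_2=1$ and $\int Vw^2\,dx\le\int V\varphi^2\,dx$.

To compare the energies, let $x,y<h$, $x\ne y$, and put
\[
k=|x-y|^{-1-\alpha},\quad \bar k=|x-\bar y|^{-1-\alpha},\quad
s(x)=\varphi(x)+\varphi(\bar x),\quad d(x)=\varphi(x)-\varphi(\bar x).
\]
The four pairs $(x,y)$, $(\bar x,\bar y)$, $(x,\bar y)$, $(\bar x,y)$ together
contribute
\[
\frac k2\Big[(\delta s)^2+(d(x)-d(y))^2\Big]
+\frac{\bar k}2\Big[(\delta s)^2+(d(x)+d(y))^2\Big]
\]
to the double integral defining $\cE(\varphi,\varphi)$. Passing from $\varphi$
to $w$ preserves $s$ and replaces $d$ by $|d|$. This changes only the term
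$-(k-\bar k)d(x)d(y)$, and does not increase it, because $k>\bar k$.
Integration over $x,y<h$ gives $\cE(w,w)\le\cE(\varphi,\varphi)$.

Hence $w\in\cD$ and $\cQ(w,w)\le\lambda_1$, so $w=\varphi$ by Lemma
\ref{lm:PF}. This means that $\varphi(x)\ge\varphi(2h-x)$ for all $x<h$. Given
$0\le x<y$, the choice $h=(x+y)/2$ yields $\varphi(x)\ge\varphi(y)$.
\end{proof}

\section{Crucial inequality}

\begin{proof}[Proof of Theorem \ref{th:key}]
Consider the closed subspace $\cD_0=\{u\in\cD:u(0)=0\}$ of $\cD$, and let
\[
\mu=\min\{\cQ(u,u):u\in\cD_0,\ \|u\|_2=1\}.
\]
Some nontrivial linear combination of $\varphi_1$ and $\varphi_2$ vanishes at
$0$, so $\mu\le\lambda_2$. By the compactness of the embedding, the minimum is
attained at a function $\psi$. Replacing $\psi$ by $|\psi|$, we may assume that
$\psi\ge0$. As a minimizer, it satisfies
\begin{equation}\label{eq:psi}
\cQ(\psi,v)=\mu\int\psi v\,dx,\qquad v\in\cD_0.
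\end{equation}

Write $\varphi=\varphi_1$, $G=G_\kappa$ and $F=G(0)-G\ge0$. The functions
$F\varphi$, $F\psi$ and $\varphi\psi$ all lie in $\cD_0$. Take $v=F\varphi$ in
\eqref{eq:psi} and $v=F\psi$ in \eqref{eq:eig} with $n=1$, and subtract. The
terms containing $V$ cancel, and we get
\begin{equation}\label{eq:sub}
(\mu-\lambda_1)\int F\varphi\psi\,dx=\cE(\psi,F\varphi)-\cE(\varphi,F\psi).
\end{equation}
For all $x,y\in\R$ we have the algebraic identities
\begin{align*}
\delta\psi\;\delta(F\varphi)-\delta\varphi\;\delta(F\psi)
&=\delta F\,\big(\psi(x)\varphi(y)-\psi(y)\varphi(x)\big)\\
&=-\delta G\;\delta(\varphi\psi)
+\big(\psi(x)+\psi(y)\big)\,\delta G\;\delta\varphi .
\end{align*}
Both $G$ and, by Theorem \ref{th:uni}, $\varphi$ are nonincreasing functions of
$|x|$ on the whole line. So $\delta G\;\delta\varphi\ge0$ and the last term is
nonnegative. We drop it and integrate against
$\frac12\cA_{-\alpha}|x-y|^{-1-\alpha}\,dx\,dy$. By \eqref{eq:sub}, and by
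\eqref{eq:res} with $v=\varphi\psi$,
\[
(\mu-\lambda_1)\int F\varphi\psi\,dx\ge-\cE(G,\varphi\psi)
=\kappa\int G\varphi\psi\,dx .
\]
In $I$ we have $0\le F\le G(0)-G(\ell)$ and $G\ge G(\ell)$. Since
$\mu\le\lambda_2$, it follows that
\[
(\lambda_2-\lambda_1)\big(G(0)-G(\ell)\big)\int\varphi\psi\,dx
\ge\kappa\,G(\ell)\int\varphi\psi\,dx .
\]
The integral is positive by Lemma \ref{lm:PF}, and \eqref{eq:key} follows.
\end{proof}

\section{Spectral gap estimate}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\kappa=r^\alpha$ with $r>0$. By \eqref{eq:G},
\[
\pi G_\kappa(0)=\int_0^\infty\frac{d\xi}{r^\alpha+\xi^\alpha}
\ge\int_0^\infty\frac{d\xi}{(r+\xi)^\alpha}=\frac{r^{1-\alpha}}{\alpha-1}.
\]
Using $1-\cos\xi\le\xi^2/2$ for $\xi\le1$ and $1-\cos\xi\le2$ for $\xi>1$, we
also get
\begin{equation}\label{eq:osc}
\pi\big(G_\kappa(0)-G_\kappa(\ell)\big)
\le\ell^{\alpha-1}\int_0^\infty\frac{1-\cos\xi}{\xi^\alpha}\,d\xi
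\le\ell^{\alpha-1}\left(\frac12+\frac2{\alpha-1}\right)
\le\frac{5\,\ell^{\alpha-1}}{2(\alpha-1)}.
\end{equation}
Choose $r=5^{-1/(\alpha-1)}/\ell$, so that $r^{1-\alpha}=5\ell^{\alpha-1}$. The
two estimates give $G_\kappa(0)\ge2(G_\kappa(0)-G_\kappa(\ell))$, that is,
$G_\kappa(\ell)\ge G_\kappa(0)-G_\kappa(\ell)$. By Theorem \ref{th:key},
\[
\lambda_2-\lambda_1\ge\kappa=5^{-\frac{\alpha}{\alpha-1}}\,\ell^{-\alpha}
=\frac{C_\alpha}{(b-a)^\alpha}.\qedhere
\]
\end{proof}

\begin{remark}
A better constant results from the exact values
\[
G_\kappa(0)=\frac{\kappa^{1/\alpha-1}}{\alpha\sin(\pi/\alpha)},\qquad
\frac1\pi\int_0^\infty\frac{1-\cos\xi}{\xi^\alpha}\,d\xi
=\frac1{2\Gamma(\alpha)|\cos(\pi\alpha/2)|}.
\]
Together with \eqref{eq:key} and the first inequality in \eqref{eq:osc}, they
give
\[
\lambda_2-\lambda_1\ge\alpha\rho\,\ell^{1-\alpha}\kappa^{1/\alpha}-\kappa,
\qquad\text{where}\quad
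\rho=\frac{2\Gamma(\alpha)|\cos(\pi\alpha/2)|}{\alpha^2\sin(\pi/\alpha)}.
\]
Taking $\kappa=\rho^{\alpha/(\alpha-1)}\ell^{-\alpha}$, we see that
\eqref{eq:main} holds with $2^\alpha(\alpha-1)\rho^{\alpha/(\alpha-1)}$ in place
of $C_\alpha$. This constant tends to $1$ as $\alpha\to2$. As $\alpha\to1$ we
have $\rho=\alpha^{-1}\Gamma(\alpha)(1+O((\alpha-1)^2))$, so the constant is
asymptotic to $2e^{-1-\gamma}(\alpha-1)$, where $\gamma$ is Euler's constant.
\end{remark}

\end{document}
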